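\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[urlcolor=black, colorlinks=true, citecolor=black, linkcolor=black]{hyperref}

\newtheorem{myclm}{Claim}
\newtheorem{mythm}{Theorem} \numberwithin{mythm}{section}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}[mythm]{Question}

\newcommand{\w}{\omega}
\newcommand{\wstar}{\omega^*}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\card}{\wstar\setminus\{x\}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

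\begin{document}

\title[Remainders of $\card$]{Every compact space can be the Stone-\v{C}ech remainder of $\card$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, consistently with Martin's Axiom, every non-empty compact Hausdorff space of weight at most $\cont$ is homeomorphic to the Stone-\v{C}ech remainder of $\card$ for some point $x$ of $\wstar$. The continuum can be any regular cardinal above $\aleph_1$.

In the same model, the cardinalities of these remainders are precisely the cardinals from $1$ to $2^{2^\cont}$. This answers a question of van Mill. Moreover, $\card$ need be neither an $F$-space nor strongly zero-dimensional, which answers a question of Pitz and Suabedissen.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is about the points that the Stone-\v{C}ech compactification adds to the space $\card$, where $x$ is a point of $\wstar=\beta\w\setminus\w$. The following two theorems show how small and how large the remainder $(\card)^*$ can be.

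\begin{mythm}[van Douwen, Kunen and van Mill \cite{vDKvM}]
\label{small}
It is consistent with $\cont=\aleph_2$ that $(\card)^*$ is a single point for every $x\in\wstar$.
\end{mythm}

\begin{mythm}[Pitz and Suabedissen \cite{PS}]
\label{large}
Under the Continuum Hypothesis, $(\card)^*$ is an $\w_2$-Parovi\v{c}enko space of cardinality $2^{2^\cont}$ for every $x\in\wstar$.
\end{mythm}

The second theorem builds on work of Fine and Gillman \cite{FG} and of Dow \cite{Dow85}. In both situations the remainder is a zero-dimensional $F$-space of extreme size. How much of this is dictated by the structure of $\wstar$? Van Mill asked which other cardinalities can occur \cite[Question 8.2]{PS}. Pitz and Suabedissen asked whether ZFC proves that $\beta(\card)$ is a Parovi\v{c}enko space \cite[Question 8.4]{PS}, noting that this would exclude all infinite cardinalities below $2^\cont$.

Some further behaviour is known. Dow \cite{Dow97} proved that in the Miller model the remainder is a single point exactly when $x$ is not a $P$-point, so its size can depend on $x$; see also \cite[Question 15]{HvM}. Veli\v{c}kovi\'c \cite{Vel} constructed a model of Martin's Axiom (MA) and $\cont=\aleph_2$ with a \emph{tie-point}, that is, a point $x$ such that $\card$ splits into two non-compact clopen sets. Dow and Shelah studied such points in \cite{DS1,DS2,DS3}. The closest of their results to ours is in \cite{DS2}, where they consider the number of pieces into which $\card$ can be split and obtain a point for which this number is two. Such results concern the components of the remainder. We know of no earlier example where the remainder is countably infinite, is not zero-dimensional, or is not an $F$-space.

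Our main result says that the structure of $\wstar$ dictates nothing beyond compactness.

\begin{mythm}
\label{main}
Let $\kappa\geq\aleph_2$ be regular and assume $\diamondsuit(S)$ for $S=\{\alpha<\kappa:\cf\alpha=\w_1\}$. There is a ccc forcing extension in which \textnormal{MA} holds, $\cont=\kappa$, and every non-empty compact Hausdorff space of weight at most $\cont$ is homeomorphic to $(\card)^*$ for $2^\cont$ many $P_\cont$-points $x$.
\end{mythm}

The spaces in the theorem are all those of the extension, not only those coded in the ground model. The same model gives the largest conceivable answer to van Mill's question.

\begin{mythm}
\label{sizes}
If the ground model also satisfies \textnormal{GCH}, then in the extension of Theorem \ref{main} the cardinalities of the spaces $(\card)^*$ are exactly the cardinals $\lambda$ with $1\leq\lambda\leq 2^{2^\cont}$.
\end{mythm}

The hypotheses of both theorems hold in the constructible universe for every regular $\kappa\geq\aleph_2$, so no large cardinals are involved. Choosing suitable compact spaces, we also find that $\beta(\card)$ can have any covering dimension and can contain non-trivial convergent sequences. Hence it need not be a Parovi\v{c}enko space.

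Let us describe the method. The point $x$ is generated by a tower, so a continuous function on $\card$ amounts to a coherent family of functions on the complements of the members of the tower. Together with the tower we add one generic coherent family for each coordinate of an embedding $K\subset[0,1]^\kappa$. The task is to show that these families generate all others. Our conditions always leave some slack, which prevents discontinuous functions of the coordinates from being coherent. In addition, the members of the tower are very sparse. As a result, a family that survives a stage of cofinality $\w_1$ depends, at an integer $n$, essentially only on the values of the generic functions at $n$. To reach all compact spaces at once, we arrange the towers along a ground-model tree of names.

Several ingredients come from earlier work. The use of a finite support iteration to add towers with coherent partitions, and the pattern of the proof of the chain condition, follow Dow and Shelah \cite[Section 2]{DS1}. Lemma \ref{freeze} adapts Kunen's forcing for freezing a gap; see \cite{Baum}. Reading a name as a function of a generic real and then making that function local is in the spirit of the work of Shelah \cite{Shelah} and Veli\v{c}kovi\'c \cite{Vel} on automorphisms of $\mathcal P(\w)/\mathrm{fin}$.

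Section \ref{background} collects what we need about coherent families. The forcing is defined in Section \ref{forcing} and shown to be ccc in Section \ref{ccc}. Section \ref{rigidity} contains the rigidity theorem, which is the core of the paper, and Section \ref{structure} derives Theorem \ref{main} from it. Cardinality and dimension are treated in Section \ref{invariants}, and Section \ref{questions} lists some problems.

\section{\bf Background}
\label{background}

We refer to \cite{GJ} for Stone-\v{C}ech compactifications and $F$-spaces, and to \cite{Kunen} for forcing. A \emph{Parovi\v{c}enko space} is a compact zero-dimensional $F$-space without isolated points whose non-empty $G_\delta$-sets have non-empty interior. An ultrafilter is a \emph{$P_\kappa$-point} if any fewer than $\kappa$ of its members have a pseudointersection in the ultrafilter. ``Almost all'' means all but finitely many.

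Put $D=\mathbb Q\cap[0,1]$. For a finite set $s$ of coordinates we write $|y-z|_s=\max_{\xi\in s}|y(\xi)-z(\xi)|$, and we use this metric on $[0,1]^s$. A function $h\colon\w\to D$ induces a continuous function $h^*\colon\wstar\to[0,1]$, and every continuous function $\wstar\to[0,1]$ arises in this way. Two functions $h_1^*$ and $h_2^*$ agree on the clopen set $A^*$ if and only if $h_1(m)-h_2(m)\to0$ as $m\to\infty$ in $A$.

Let $\alpha$ be a limit ordinal and let $\seq{A_\beta:\beta<\alpha}$ be a $\subset^*$-increasing sequence of subsets of $\w$. A family of functions $h_\beta\colon\w\to D$, $\beta<\alpha$, is \emph{coherent} along this sequence if $h_\beta^*$ and $h_\gamma^*$ agree on $A_\gamma^*$ whenever $\gamma<\beta$. For $\eta\geq0$, an \emph{$\eta$-trivialisation} of the family is a function $e\colon\w\to[0,1]$ such that
$$\limsup_{m\in A_\beta}|e(m)-h_\beta(m)|\leq\eta\quad\text{for all }\beta<\alpha.$$
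It is enough to check this for cofinally many $\beta$. Both notions are absolute between the models we consider.

\begin{mylem}[Freezing Lemma]
\label{freeze}
Suppose that $\cf\alpha=\w_1$, that $\eta>0$, and that the coherent family $\seq{h_\beta:\beta<\alpha}$ has no $\eta$-trivialisation. Then there is a ccc poset of size at most $\aleph_1$ after forcing with which the family has no $0$-trivialisation in any further extension preserving $\w_1$.
\end{mylem}

\begin{proof}
Passing to a cofinal subsequence, we index the family by $\w_1$. Say that $i$ and $j$ \emph{clash} if $|h_i(m)-h_j(m)|>\eta/2$ for some $m\in A_i\cap A_j$. Consider the finite subsets of $\w_1$ whose distinct members clash, ordered by reverse inclusion.

To prove the ccc, by the $\Delta$-System Lemma it suffices to find, among uncountably many disjoint non-empty conditions, two whose union is a condition. We may assume that one number $N$ has the following property for each of the given conditions $a$: if $i=\min a$ and $j\in a$, then $A_i\setminus N\subset A_j$ and $|h_i-h_j|<\eta/4$ on $A_i\setminus N$. Let $I$ be the set of these minima. Put $e(m)=h_i(m)$ for the least $i\in I$ with $m\in A_i$, and $e(m)=0$ if there is none. Since $e$ is not an $\eta$-trivialisation, there are $i,i'\in I$ and $m\in (A_i\cap A_{i'})\setminus N$ with $|h_i(m)-h_{i'}(m)|>\eta$. Then all members of the condition with minimum $i$ clash with all members of the condition with minimum $i'$.

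By the ccc, some condition forces that the union of the generic filter is uncountable. We restrict the poset below that condition. Suppose that $e$ is a $0$-trivialisation in a further extension preserving $\w_1$. Then there are $N$ and distinct $i,j$ in the generic set with $h_i\res N=h_j\res N$ such that $e$ is within $\eta/4$ of $h_i$ on $A_i\setminus N$ and of $h_j$ on $A_j\setminus N$. But then $i$ and $j$ do not clash.
\end{proof}

\section{\bf A generic tree of towers}
\label{forcing}

From now on $\kappa$ and $S$ are as in Theorem \ref{main}. The principle $\diamondsuit(S)$ implies $\kappa=\kappa^{<\kappa}$. It therefore provides a sequence $\seq{d_\alpha:\alpha\in S}$ such that for every $d\colon\kappa\to H(\kappa)$ the set $\{\alpha\in S:d\res\alpha=d_\alpha\}$ is stationary.

We define a finite support iteration $\seq{\PP_\alpha:\alpha\leq\kappa}$ over the ground model $V$ with
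$$\PP_{\alpha+1}=\PP_\alpha*\dot\FF_\alpha*\dot\WW_\alpha*\dot\UU_\alpha.$$
The extension by $\PP_\alpha$ is denoted by $V_\alpha$, and the three steps of stage $\alpha$ lead to models $V_\alpha\subset V_\alpha'\subset V_\alpha''\subset V_{\alpha+1}$.

\subsection*{The tree}
A \emph{node of level $\alpha$} is a function $u\in V$ that assigns to every non-empty finite $s\subset\alpha$ a nice $\PP_{\max s}$-name for a sequence in $[0,1]^s$, subject to the following requirement. Write $K^u_s$ for the closure of the range of this sequence, computed in the model at hand, and let $K^u_\emptyset$ be a point. Then it is forced that $K^u_s$ projects onto $K^u_t$ whenever $t\subset s$. This is an absolute property of the sequences.

Let $T_\alpha$ be the set of nodes of level $\alpha$. For $u\in T_\alpha$ and $\beta\leq\alpha$, let $u\res\beta\in T_\beta$ be the restriction of $u$ to the finite subsets of $\beta$.

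A node $u$ of positive level is \emph{special} if $u(\{0\})$ is the canonical name for the sequence $0,1,1,\dots$. All other nodes are \emph{ordinary}. Two nodes are \emph{equivalent} if they are equal, or are both special and of the same level. Special nodes are needed only for Theorem \ref{maximal}.

At stage $\alpha$ we add, for every $u\in T_\alpha$, a function $g_u\colon\w\to D^\alpha$ and an infinite set $U_u\subset\w$. Equivalent nodes receive the same set. We put $A_u=\w\setminus U_u$. For all $\beta<\alpha$ we shall have:
\begin{enumerate}
\item $U_u\subset^*U_{u\res\beta}$;
\item if $\xi<\beta$, then $g_u(m)(\xi)-g_{u\res\beta}(m)(\xi)\to0$ as $m\to\infty$ in $A_{u\res\beta}$;
\item if $s\subset\beta+1$ is finite, then $\dist(g_u(m)\res s,K^u_s)\to0$ as $m\to\infty$ in $U_{u\res\beta}$.
\end{enumerate}

\subsection*{Adding the functions}
The poset $\FF_0$ is trivial. Let $\alpha>0$ and work in $V_\alpha$, where (1)--(3) hold at the levels below $\alpha$. For $u\in T_\alpha$, $\beta<\alpha$, finite $s\subset\beta+1$, $\delta>0$ and $m\in\w$, put
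$$\Theta_m(u,\beta,s,\delta)=\begin{cases}
\{y\in D^s:|y-g_{u\res\beta}(m)|_{s\cap\beta}<\delta\}&\text{if }m\in A_{u\res\beta},\\
\{y\in D^s:\dist(y,K^u_s)<\delta\}&\text{if }m\in U_{u\res\beta}.\end{cases}$$
This set is non-empty and depends on $u$ only through $u\res(\beta+1)$.

\begin{mylem}
\label{tubes}
Let $u\in T_\alpha$ and $\beta<\alpha$, and let $s\subset\beta+1$ be finite.
\begin{enumerate}[(a)]
\item If $t\subset s$, then $\Theta_m(u,\beta,s,\delta)$ projects onto $\Theta_m(u,\beta,t,\delta)$.
\item If $\beta\leq\beta'<\alpha$ and $\delta'<\delta$, then $\Theta_m(u,\beta',s,\delta')\subset\Theta_m(u,\beta,s,\delta)$ for almost all $m$.
\end{enumerate}
\end{mylem}

\begin{proof}
Part (a) holds because $K^u_s$ projects onto $K^u_t$. For (b) we may assume $\beta<\beta'$, so that $s\subset\beta'$. For $m\in A_{u\res\beta}$ apply (1) and (2) to the node $u\res\beta'$. For $m\in U_{u\res\beta}\cap A_{u\res\beta'}$ apply (3) to this node. For the remaining $m$ the inclusion is immediate.
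\end{proof}

A condition in $\FF_\alpha$ is a triple $r=(J,s,\seq{O_{u,m}:u\in J,\,m\in\w})$. Here $J\subset T_\alpha$ and $s\subset\alpha$ are finite and each $O_{u,m}$ is a non-empty subset of $D^s$. We require that for some $\beta<\alpha$, some rational $\delta>0$ and some $N\in\w$, the condition is \emph{$(\beta,\delta,N)$-wide}:
$$s\subset\beta+1\quad\text{and}\quad\Theta_m(u,\beta,s,\delta)\subset O_{u,m}\ \text{ for all }u\in J\text{ and }m\geq N.$$
We then also say that $r$ is \emph{wide at $\beta$}. By Lemma \ref{tubes}, $r$ is wide at every larger ordinal below $\alpha$ as well. We let $r'\leq r$ if $J'\supset J$, $s'\supset s$, and $O'_{u,m}$ projects into $O_{u,m}$ for all $u\in J$ and $m\in\w$.

The sets $J$ and $s$ can always be enlarged, and any one $O_{u,m}$ can be shrunk to a point. So the generic filter determines functions $g_u\colon\w\to D^\alpha$ such that $g_u(m)\res s\in O_{u,m}$ for each of its members.

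Let $\FF_\alpha(J,s)$ be the set of conditions whose first two entries are $J$ and $s$. We call the elements of $J\times\w$ \emph{places}. For $r\in\FF_\alpha(J,s)$ and a function $f\colon J\times\w\to D^s$, possibly from a larger model, we write $f\in[r]$ and say that $r$ \emph{contains} $f$ if $f(u,m)\in O_{u,m}$ at all places. A \emph{finite modification} of $f$ is a function differing from $f$ at finitely many places.

\begin{mylem}
\label{basic}
The poset $\FF_\alpha$ has the following properties.
\begin{enumerate}[(a)]
\item Conditions $r$ and $r'$ are compatible if and only if, for all $u\in J\cap J'$ and all $m$, the sets $O_{u,m}$ and $O'_{u,m}$ have members that agree on $s\cap s'$.
\item Each $\FF_\alpha(J,s)$ is a complete suborder. Its generic filter is $\{r:f\in[r]\}$, where $f(u,m)=g_u(m)\res s$. We call such a function $f$ \emph{generic}.
\item The functions $g_u$ satisfy \textnormal{(2)} and \textnormal{(3)}. If $f$ is generic and $r\in\FF_\alpha(J,s)$, then $f(u,m)\in O_{u,m}$ at almost all places.
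\item Every finite modification of a generic function is generic and generates the same extension.
\end{enumerate}
\end{mylem}

\begin{proof}
(a) Necessity is clear. Conversely, for $u\in J\cup J'$ take the set of all $y\in D^{s\cup s'}$ that are allowed at $(u,m)$ by both conditions. These sets are non-empty, and they form a wide condition by Lemma \ref{tubes}.

(b) If the first two entries of $r$ contain $J$ and $s$, projecting gives a condition $\bar r\in\FF_\alpha(J,s)$, by Lemma \ref{tubes}(a). Every extension of $\bar r$ in $\FF_\alpha(J,s)$ is compatible with $r$ by (a). A condition containing $f$ is compatible with all members of the generic filter, again by (a), and hence belongs to it.

(c) Let a condition be given and enlarge its first two entries as desired. By Lemma \ref{tubes}, for any large enough $\beta$ and small enough $\delta$ we may replace almost all $O_{u,m}$ by $\Theta_m(u,\beta,s,\delta)$. Both assertions now follow from Lemma \ref{tubes} and density.

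(d) Permuting $D^s$ at finitely many places induces an automorphism of $\FF_\alpha(J,s)$.
\end{proof}

\subsection*{The middle step}
In $V_\alpha'$, the poset $\WW_\alpha$ is a ccc poset on an ordinal below $\kappa$.

Let $\alpha\in S$. Suppose that $d_\alpha$ has the form $\seq{(u\res(\beta+1),\dot h_\beta):\beta<\alpha}$, where $u\in T_\alpha$ and the $\dot h_\beta$ are $\PP_\alpha$-names. Suppose further that these names evaluate to a family which is coherent along $\seq{A_{u\res\beta}:\beta<\alpha}$ and which, for some $\eta>0$, has no $\eta$-trivialisation in $V_\alpha'$. Then $\WW_\alpha$ is the poset given by Lemma \ref{freeze}. Otherwise $\WW_\alpha$ is trivial.

At the stages $\alpha\notin S$ we follow the usual bookkeeping for Martin's Axiom for posets of size less than $\kappa$.

\subsection*{Adding the sets}
Work in $V_\alpha''$. For each equivalence class $i$ of nodes of level $\alpha$, choose a free ultrafilter $\mathcal U_i$ containing $U_{u\res\beta}$ for all $u\in i$ and $\beta<\alpha$. This is possible by (1).

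A condition in $\UU_\alpha$ consists of a \emph{length} $N\in\w$, a function $F\in\w^\w$, a finite set $I$ of classes and, for each $i\in I$, a \emph{stem} $a_i\subset N$ and a set $B_i\in\mathcal U_i$. A primed condition extends this one if
\begin{itemize}
\item $N'\geq N$, $F'\geq F$ and $I'\supset I$;
\item $a_i'\cap N=a_i$, $a_i'\setminus N\subset B_i$ and $B_i'\subset B_i$ for all $i\in I$;
\item the sets $a_i'\setminus N$, $i\in I$, are pairwise disjoint, and if $m$ belongs to their union, then $F(m)$ is below $N'$ and below all larger members of the union.
\end{itemize}
This relation is transitive. Two conditions with the same length and the same stems on their common classes are compatible, so $\UU_\alpha$ is ccc by the $\Delta$-System Lemma.

For $u\in i$ let $U_u$ be the union of the stems $a_i$ in the generic filter. Density gives the following two properties, the first of which implies (1).
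\begin{enumerate}
\setcounter{enumi}{3}
\item The set $U_u$ is infinite and almost contained in every member of $\mathcal U_i$.
\item Inequivalent nodes of level $\alpha$ have almost disjoint sets. If $J\subset T_\alpha$ is finite, $U=\bigcup_{u\in J}U_u$ and $F\in\w^\w\cap V_\alpha''$, then $F(m)<m^+$ for almost all $m\in U$. Here $m^+$ denotes the next element of $U$ after $m$.
\end{enumerate}

This completes the definition of the iteration. The next lemma says that the generic functions come close to every value they are permitted to take.

\begin{mylem}
\label{full}
Let $u_1,\dots,u_k\in T_{\beta+1}$ be distinct but equivalent, let $s\subset\beta+1$ be finite, let $z_j\in K^{u_j}_s$ for $j\leq k$, and let $\varepsilon>0$. There are infinitely many $m\in U_{u_1\res\beta}\cap A_{u_1}$ such that $|g_{u_j}(m)-z_j|_s<\varepsilon$ for all $j\leq k$.
\end{mylem}

\begin{proof}
We may assume that the $z_j$ belong to $V_{\beta+1}$, since such points are dense. Every condition in $\FF_{\beta+1}$ is wide at $\beta$. So at any large $m\in U_{u_1\res\beta}$ it can be extended to force the desired inequalities. Thus the set $Z\in V_{\beta+1}'$ of those $m\in U_{u_1\res\beta}$ that satisfy them is infinite. Applying (5) to $F(m)=\min\{n\in Z:n>m\}$ shows that $Z\cap A_{u_1}$ is infinite.
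\end{proof}

\section{\bf The countable chain condition}
\label{ccc}

The arguments of this section use nothing about the posets $\WW_\beta$ except that they are ccc.

Call $p\in\PP_\alpha$ \emph{$(\gamma,N)$-bounded} if for every $\beta\in\supp p$ with $\beta>\gamma$ there are \emph{parameters} $J_\beta,s_\beta,\beta^-,\delta_\beta\in V$, with $\gamma\leq\beta^-<\beta$, such that
\begin{itemize}
\item $p\res\beta$ forces that the $\FF_\beta$-component of $p$ belongs to $\FF_\beta(J_\beta,s_\beta)$ and is $(\beta^-,\delta_\beta,N)$-wide;
\item the part of $p$ preceding the $\UU_\beta$-component forces that this component has length at most $N$.
\end{itemize}

\begin{mylem}
\label{decide}
Let $p\in\PP_\alpha$, let $J$ be a finite set of nodes of levels below $\alpha$, let $s\subset\kappa$ be finite, and let $N_0\in\w$. There are $N\geq N_0$ and a $(0,N)$-bounded $p'\leq p$ in $\PP_\alpha$ which, for all $u\in J$, decides $U_u\cap N$ and the values of $g_u(m)$, $m<N$, at those coordinates in $s$ where they are defined.
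\end{mylem}

\begin{proof}
We use induction on $\alpha$. The cases $\alpha\leq1$ are trivial, and the limit case follows from finiteness of supports. Let $\alpha=\beta+1$ with $\beta>0$.

First extend $p$ so that its $\UU_\beta$-component mentions the classes of all nodes in $J\cap T_\beta$, and so that the length, classes and stems of this component are decided by the preceding part of $p$. Next extend the $\FF_\beta$-component so that its first two entries contain $J\cap T_\beta$ and $s\cap\beta$. Then extend $p\res\beta$ to decide
\begin{itemize}
\item these two entries $J_\beta$ and $s_\beta$, and a triple $(\beta^-,\delta_\beta,N_1)$ witnessing wideness;
\item points $\sigma(u,m)\in O_{u,m}$ for $u\in J_\beta$ and $m<N_1$;
\item points $y_u\in D^{s_\beta}$ with $\dist(y_u,K^u_{s_\beta})<\delta_\beta$ for $u\in J_\beta$.
\end{itemize}

Apply the induction hypothesis to $p\res\beta$, to the nodes in $J\setminus T_\beta$ together with the nodes $u\res\beta^-$ for $u\in J_\beta$, and to $s\cup s_\beta$. We obtain a condition $q$ and a number $N$, which we may take to exceed $N_0$, $N_1$ and the length of the $\UU_\beta$-component.

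Let $u\in J_\beta$ and $N_1\leq m<N$. If $q$ forces $m\in U_{u\res\beta^-}$, put $\sigma(u,m)=y_u$. Otherwise let $\sigma(u,m)\in D^{s_\beta}$ extend the value that $q$ gives to $g_{u\res\beta^-}(m)\res(s_\beta\cap\beta^-)$. In both cases $q$ forces $\sigma(u,m)\in O_{u,m}$. To obtain $p'$, replace $p\res\beta$ by $q$, shrink $O_{u,m}$ to $\{\sigma(u,m)\}$ for all $m<N$, and raise the length of the $\UU_\beta$-component to $N$ without enlarging its stems.
\end{proof}

The point of boundedness is that, from $N$ on, coherence can be made as tight as we please without raising $N$.

\begin{mylem}
\label{tighten}
Let $p\in\PP_\alpha$ be $(\gamma,N)$-bounded. Let $L\subset\alpha$ be a finite set containing $\gamma$, the support of $p$, and $s_\beta\cup\{\beta^-\}$ for all parameters of $p$. Let $J$ be a finite set of nodes with levels in $L$, and let $\delta>0$. Then there is $p'\leq p$ with $p'\res(\gamma+1)=p\res(\gamma+1)$ and $\supp p'\subset L$ such that
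\begin{enumerate}[(a)]
\item $p'$ is $(\gamma,N)$-bounded with $s_\beta=L\cap\beta$ and $\beta^-=\max(L\cap\beta)$;
\item whenever $u\in J\cap T_\beta$, $\beta_0\in L\cap[\gamma,\beta)$ and $s\subset L\cap(\beta_0+1)$, the condition $p'$ forces
$$U_u\setminus N\subset U_{u\res\beta_0}\quad\text{and}\quad g_u(m)\res s\in\Theta_m(u,\beta_0,s,\delta)\ \text{ for all }m\geq N.$$
\end{enumerate}
\end{mylem}

\begin{proof}
We may assume that $J$ contains all the sets $J_\beta$ and is closed under restriction to levels in $L$, and that $\delta$ is rational and below all $\delta_\beta$. Put $\delta'=\delta/|L|$.

We define $p'(\beta)$ by recursion on $\beta\in L$ above $\gamma$. Write $\beta'=\max(L\cap\beta)$. The $\FF_\beta$-component has first entries $J\cap T_\beta$ and $L\cap\beta$. For $m<N$ it allows all values that $p$ allows, and for $m\geq N$ it has
$$O'_{u,m}=\Theta_m(u,\beta',L\cap\beta,\delta').$$
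The $\WW_\beta$-component is unchanged. In the $\UU_\beta$-component we include the class $i$ of each $u\in J\cap T_\beta$, with empty stem if it is new, and intersect $B_i$ with $U_{u\res\beta'}$. This forces $U_u\setminus N\subset U_{u\res\beta'}$, and the first half of (b) follows by induction.

It remains to show that $p'\res\beta$ forces that $O'_{u,m}$ projects into $\Theta_m(u,\beta_0,s,\delta)$ for all $m\geq N$ and all $\beta_0,s$ as in (b). This gives the second half of (b). Applied to the parameters of $p$, it also shows that the new $\FF_\beta$-component extends the old one.

Let $\beta_0<\dots<\beta_l=\beta$ enumerate $L\cap[\beta_0,\beta]$. Let $y_l\in O'_{u,m}$, and put $y_j=g_{u\res\beta_j}(m)\res(L\cap\beta_j)$ for $j<l$. By construction,
$$y_{j+1}\in\Theta_m(u,\beta_j,L\cap\beta_{j+1},\delta')\quad\text{for all }j<l.$$
If $m\in A_{u\res\beta_0}$, then $m\in A_{u\res\beta_j}$ for all $j<l$, and so $|y_l-y_0|_{s\cap\beta_0}<l\delta'\leq\delta$. Otherwise let $j<l$ be largest with $m\in U_{u\res\beta_j}$. Then $y_{j+1}\res s$ is within $\delta'$ of $K^u_s$, and each later step moves the coordinates in $s$ by less than $\delta'$. Hence $\dist(y_l\res s,K^u_s)<\delta$.
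\end{proof}

\begin{mythm}
\label{isccc}
The poset $\PP_\kappa$ is ccc. It preserves cofinalities and forces \textnormal{MA} and $\cont=\kappa$.
\end{mythm}

\begin{proof}
For the chain condition it suffices to show that $\PP_\alpha*\dot\FF_\alpha$ is ccc whenever $\alpha>0$ and $\PP_\alpha$ is ccc.

Suppose first that $\cf\alpha\neq\w_1$, and work in $V_\alpha$. Among any $\aleph_1$ conditions in $\FF_\alpha$, uncountably many are $(\beta,\delta,N)$-wide for one and the same triple. We may assume that their first two entries form $\Delta$-systems with roots $J$ and $s$. Since $D^s$ is countable, two of them allow a common value on $s$ at each place in $J\times N$. At the other places of $J\times\w$ both allow all values in $\Theta_m(u,\beta,s,\delta)$. They are compatible by Lemma \ref{basic}(a).

Now suppose that $\cf\alpha=\w_1$. Let $\seq{\alpha_i:i<\w_1}$ be continuous, increasing and cofinal in $\alpha$, and let conditions $(p_i,\dot r_i)$, $i<\w_1$, be given. Extend $p_i$ so that it decides the first two entries $J_i,s_i$ of $\dot r_i$, a triple $(\beta_i,\delta_i,n_i)$ witnessing wideness with $\beta_i>\alpha_i$, and points $\sigma_i(u,m)\in O_{u,m}$ for $u\in J_i$ and $m<n_i$. By Lemma \ref{decide} we may assume that $p_i$ is $(0,N_i)$-bounded for some $N_i\geq n_i$, and that it decides
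\begin{equation}
\label{data}
U_{u\res\beta_i}\cap N_i\quad\text{and}\quad g_{u\res\beta_i}(m)\res(s_i\cap\beta_i)\qquad(u\in J_i,\ m<N_i).\tag{$*$}
\end{equation}
Let $L_i$ be the finite set consisting of $0$, $\beta_i$, the members of $s_i$ and of $\supp p_i$, and the ordinals occurring in the parameters of $p_i$.

By the Pressing Down Lemma and the $\Delta$-System Lemma, there are $\gamma<\alpha$ and an uncountable set of indices on which the following hold.
\begin{itemize}
\item $L_i\cap\alpha_i\subset\gamma<\alpha_i$, and $L_i\subset\alpha_j$ whenever $i<j$.
\item The sets $J_i$ and $s_i$ form $\Delta$-systems with roots $J$ and $s$. In particular $s\subset\gamma$.
\item The numbers $\delta_i,n_i,N_i$ have constant values $\delta,n,N$. The restrictions of $\sigma_i$ and of the data \eqref{data} to $J$ and $s$ do not depend on $i$.
\end{itemize}
Apply Lemma \ref{tighten} to the $(0,N)$-bounded condition $p_i$ and the set $L_i\cup\{\gamma\}$. The resulting $p_i'$ has support in $L_i\cup\{\gamma\}$, and by part (a) it is even $(\gamma,N)$-bounded.

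As $\PP_{\gamma+1}$ is ccc, there are $i<j$ such that $p_i'\res(\gamma+1)$ and $p_j'\res(\gamma+1)$ have a common extension. Above $\gamma$ the supports of $p_i'$ and $p_j'$ are disjoint. So this common extension, followed by the parts of $p_i'$ and $p_j'$ above $\gamma$, is a $(\gamma,N)$-bounded condition below $p_i$ and $p_j$. Apply Lemma \ref{tighten} once more, with $L$ containing $L_i\cup L_j$. We obtain an extension $p$ forcing that, for all $u\in J$,
$$U_{u\res\beta_j}\setminus N\subset U_{u\res\beta_i}\quad\text{and}\quad g_{u\res\beta_j}(m)\res s\in\Theta_m(u,\beta_i,s,\delta)\ \text{ for all }m\geq N.$$

We claim that $p$ forces $\dot r_i$ and $\dot r_j$ to be compatible. Let $u\in J$. At the places $(u,m)$ with $m<n$, both conditions allow $\sigma_i(u,m)\res s$. For $m\geq n$ it is enough to see that $\Theta_m(u,\beta_i,s,\delta)$ meets $\Theta_m(u,\beta_j,s,\delta)$. If $m<N$, these sets are equal because the data \eqref{data} agree. If $m\geq N$ and $m\in U_{u\res\beta_j}$, they are equal because $m\in U_{u\res\beta_i}$. If $m\geq N$ and $m\in A_{u\res\beta_j}$, both contain $g_{u\res\beta_j}(m)\res s$. This proves the ccc.

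Conditions in $\FF_\alpha$ and $\UU_\alpha$ are coded by a real and finitely many nodes and ordinals. Using nice names and $\kappa^{<\kappa}=\kappa$, we may therefore assume inductively that $T_\alpha$ and $\PP_\alpha$ are subsets of $H(\kappa)$. Hence $|\PP_\kappa|=\kappa$, and the standard bookkeeping argument gives MA and $\cont=\kappa$.
\end{proof}

\section{\bf Rigidity of coherent families}
\label{rigidity}

We now show that a coherent family which is approximately trivialised by $\FF_\alpha$ is approximately a uniformly continuous function of finitely many generic coordinates.

\begin{mythm}
\label{rigid}
Let $\alpha\in S$, let $w\in T_\alpha$ be ordinary, and write $A_\beta,U_\beta,g_\beta$ for the objects attached to $w\res\beta$. Let $\eta>0$. Suppose that $\seq{h_\beta:\beta<\alpha}\in V_\alpha$ is coherent along $\seq{A_\beta:\beta<\alpha}$ and has an $\eta$-trivialisation in $V_\alpha'$. Then there are $\gamma<\alpha$, a finite $s\subset\gamma$ and $\rho>0$ such that, for cofinally many $\beta<\alpha$, the implication
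$$|g_\beta(m)-g_\beta(n)|_s<\rho\ \Longrightarrow\ |h_\beta(m)-h_\beta(n)|<48\eta$$
holds for all sufficiently large $m,n\in A_\beta\cap U_{\gamma+1}$.
\end{mythm}

\begin{proof}
We work in $V_\alpha$ and put $\theta=4\eta$. The first step is to discard all but finitely many nodes and coordinates.

\begin{myclm}
\label{reduce}
There are finite sets $J\ni w$ and $s$ such that $\FF=\FF_\alpha(J,s)$ forces the existence of a $D$-valued $\theta$-trivialisation.
\end{myclm}

Take a condition in $\FF_\alpha$ that mentions $w$ and forces some name $\dot e_0$ to be an $\eta$-trivialisation. For $\beta$ in a cofinal subset of $\alpha$ of order type $\w_1$, choose an extension $r_\beta$ and a number $N_\beta$ such that $r_\beta$ forces $|\dot e_0-h_\beta|<2\eta$ on $A_\beta\setminus N_\beta$. Thinning out, we may assume that $N_\beta=N$ is constant and that the first two entries of the $r_\beta$ form $\Delta$-systems with roots $J$ and $s$.

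Let $\bar r_\beta\in\FF$ be the projection of $r_\beta$. If $\bar r_\beta$ and $\bar r_{\beta'}$ are compatible, then so are $r_\beta$ and $r_{\beta'}$ by Lemma \ref{basic}(a). In that case $|h_\beta-h_{\beta'}|<\theta$ on $(A_\beta\cap A_{\beta'})\setminus N$. Since $\FF$ is ccc, some $q\in\FF$ forces that $\bar r_\beta$ is in the generic filter for uncountably many $\beta$. In such an extension, send $m$ to $h_\beta(m)$ for the least of these $\beta$ with $m\in A_\beta$, and to $0$ if there is none. This is a $\theta$-trivialisation. By Lemma \ref{basic}(c) and (d), every generic extension by $\FF$ is generated by a generic function contained in $q$. Claim \ref{reduce} follows.

\medskip

Fix an $\FF$-name $\dot e$ for a $D$-valued $\theta$-trivialisation. For each $n$, fix a countable maximal antichain $\mathcal A_n\subset\FF$ whose members decide $\dot e(n)$. A function $f\colon J\times\w\to D^s$ is contained in at most one member of $\mathcal A_n$. If there is such a member, let $H(f)(n)$ be the value it gives to $\dot e(n)$. Thus $H(f)$ is the interpretation of $\dot e$ whenever $f$ is $\FF$-generic over $V_\alpha$.

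For each $\beta<\alpha$, choose $q_\beta\in\FF$ and $N_\beta$ such that $q_\beta$ forces $|\dot e-h_\beta|<2\theta$ on $A_\beta\setminus N_\beta$. Each $q_\beta$ is wide at some ordinal above $\beta$. As $\cf\alpha=\w_1$, there are a cofinal set $E\subset\alpha$ and a single $\delta>0$ such that for every $\beta\in E$ the condition $q_\beta$ is $(\beta',\delta,N)$-wide for some $\beta'>\beta$ and some $N$.

Choose $0<\gamma<\alpha$ so large that $s\subset\gamma$, the nodes $u\res\gamma$ for $u\in J$ are distinct, all members of all $\mathcal A_n$ are wide at $\gamma$, and the sequence of these antichains with the values they decide belongs to $V_\gamma$. This is possible because only countably many reals and ordinals are involved.

Identifying $u\in J$ with $u\res(\gamma+1)$, we view $\CC=\FF_{\gamma+1}(J,s)$ as the set of those conditions in $\FF$ that belong to $V_{\gamma+1}$ and are wide at $\gamma$. Compatibility means the same in $\CC$ and in $\FF$, so each $\mathcal A_n$ is a maximal antichain of $\CC$. Put
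$$c(u,m)=g_{u\res(\gamma+1)}(m)\res s,\qquad U^u=U_{u\res(\gamma+1)},\qquad U=\bigcup_{u\in J}U^u,\qquad M=V_{\gamma+1}'.$$
The function $c\in M$ and all its finite modifications are $\CC$-generic over $V_{\gamma+1}$, so $H$ is everywhere defined on them. By (5), the set $U^w=U_{\gamma+1}$ is almost disjoint from the other sets $U^u$. Below, $m^+$ is always computed in $U$.

In $V_{\gamma+1}$ choose finite sets $Y_{u,m}\subset D^s$ whose Hausdorff distance from $K^u_s$ is less than $2^{-m}$. For $r\in\CC$ let $\ell(r)$ be the least number such that, at all places $(u,m)$ with $m\geq\ell(r)$, we have $c(u,m)\in O_{u,m}$, and also $Y_{u,m}\subset O_{u,m}$ if $m\in U_{u\res\gamma}$. This number exists by Lemma \ref{basic}(c) and wideness, and the function $\ell$ belongs to $M$.

Call $f\colon J\times\w\to D^s$ \emph{admissible} if at almost every place $(u,m)$ either $f(u,m)=c(u,m)$, or else $m\in U^u$ and $f(u,m)\in Y_{u,m}$. Since $U^u\subset^*U_{u\res\gamma}$, for each admissible $f$ there is $m_0$ such that
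\begin{equation}
\label{tail}
f(u,m)\in O_{u,m}\quad\text{for all }r\in\CC,\ u\in J\text{ and }m\geq\max(m_0,\ell(r)).\tag{$\dagger$}
\end{equation}
Let $f_m$ be the finite modification of $c$ that agrees with $f$ on $J\times(m+1)$ and with $c$ elsewhere.

\begin{myclm}
\label{admissible}
Every $q\in\FF$ contains an admissible function.
\end{myclm}

Let $q$ be wide at $\beta>\gamma+1$. For $m\notin U^u$ put $f(u,m)=c(u,m)$. For $m\in U^u$ let $f(u,m)$ be a point of $Y_{u,m}$ nearest to $g_{u\res\beta}(m)\res s$. By (1)--(3), for every $\delta'>0$ we have $f(u,m)\in\Theta_m(u,\beta,s,\delta')$ at almost all places. So a finite modification of $f$ lies in $[q]$.

\begin{myclm}
\label{local}
Suppose that, in $M$, a condition $r(c',m)\in\CC$ and an integer $k(c',m)$ are assigned to every finite modification $c'$ of $c$ and every $m$. Let $f$ be admissible. Then for almost all $m\in U$, writing $r=r(f_m,m)$, both $k(f_m,m)$ and $\ell(r)$ are less than $m^+$, and $f_m\in[r]$ implies $f\in[r]$.
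\end{myclm}

Enumerate $D^s$ in $V$. Let $\mathcal M_m$ be the finite set of all $c'$ that agree with $c$ outside $J\times(m+1)$ and whose value at each place $(u,l)$ with $l\leq m$ is $c(u,l)$, a member of $Y_{u,l}$, or one of the first $m$ elements of $D^s$. Then $f_m\in\mathcal M_m$ for almost all $m$. The function sending $m$ to the largest of the numbers $k(c',m)$ and $\ell(r(c',m))$, for $c'\in\mathcal M_m$, belongs to $M$. So the first assertion follows from (5). For large $m\in U$, the functions $f$ and $f_m$ agree below $m^+$, and from $m^+$ on \eqref{tail} applies. This proves Claim \ref{local}.

\medskip

For a finite partial function $\sigma$ from $J\times\w$ to $D^s$, let $f^\sigma$ be the result of overwriting $f$ with $\sigma$. If $\sigma$ and $\tau$ have the same domain, let $Z_{\sigma,\tau}(f)$ be the set of $n$ for which $H(f^\sigma)(n)$ and $H(f^\tau)(n)$ are defined and differ by more than $3\theta$.

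\begin{myclm}
\label{invariant}
Over $V_{\gamma+1}$, the poset $\CC$ forces that $Z_{\sigma,\tau}(\dot c)$ is finite, where $\dot c$ names its generic function.
\end{myclm}

Write $Z=Z_{\sigma,\tau}$ and suppose that $r_0\in\CC$ forces $Z(\dot c)$ to be infinite. Let $\dot f$ name the $\FF$-generic function. By Lemma \ref{basic}(d), both $H(\dot f^\sigma)$ and $H(\dot f^\tau)$ are forced to be $\theta$-trivialisations. Hence there are $q\leq r_0$ in $\FF$ and $N\in\w$ such that $q$ forces $Z(\dot f)\cap A_{\gamma+1}\subset N$. Choose an admissible $f\in[q]$ by Claim \ref{admissible}. Then $f_m\in[r_0]$ for all $m\geq\ell(r_0)$.

Let $c'\in[r_0]$ be a finite modification of $c$ and let $m\in\w$. As $c'$ is generic, we can choose $k>m$ in $Z(c')$. Take the members of $\mathcal A_k$ containing $(c')^\sigma$ and $(c')^\tau$. Intersect their sets at all places outside the domain of $\sigma$, and allow every value at the places in this domain. The result is a condition $r\in\CC$ containing $c'$ such that $k\in Z(f')$ for every $f'\in[r]$, in any model. These choices can be made in $M$.

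By Claim \ref{local} there is $m\in U$ above $N$ such that the pair $(r,k)$ chosen for $(f_m,m)$ satisfies $m<k<m^+$ and $f\in[r]$. Then $k\in A_{\gamma+1}\setminus N$. The conditions $r$ and $q$ are compatible in $\FF$, since both contain $f$. But $r$ forces $k\in Z(\dot f)$, contrary to the choice of $q$. This proves Claim \ref{invariant}.

\medskip

Let $c^{n,y}$ be the function obtained from $c$ by putting the value $y$ at the place $(w,n)$. The next claim says that, on $U^w$, the value of $H$ at $n$ depends essentially only on this one place.

\begin{myclm}
\label{pointwise}
Let $f$ be admissible. For almost all $n\in U^w$, the value $H(f)(n)$ is defined and differs from $H(c^{n,y})(n)$ by at most $3\theta$, where $y=f(w,n)$.
\end{myclm}

Given a finite modification $c'$ of $c$ and $m\in\w$, let $\sigma$ and $\tau$ be the restrictions of $c'$ and $c$ to $J\times(m+1)$. By Claim \ref{invariant} we can choose, in $M$, a condition $r\in\CC$ containing $c$ and a number $k$ such that $r$ forces $Z_{\sigma,\tau}(\dot c)\subset k$.

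Let $n\in U^w$ be large and let $m\in U$ satisfy $m^+=n$. Consider the objects $\sigma,\tau,r,k$ belonging to $(f_m,m)$. By Claim \ref{local} we have $k,\ell(r)<n$, so $c^{n,y}\in[r]$ by \eqref{tail}. As $c^{n,y}$ is generic, $n\notin Z_{\sigma,\tau}(c^{n,y})$. Now $(c^{n,y})^\tau=c^{n,y}$. Also $(c^{n,y})^\sigma=f_n$, because no element of $U$ lies strictly between $m$ and $n$, and $n\notin U^u$ for $u\neq w$. Hence
$$|H(f_n)(n)-H(c^{n,y})(n)|\leq3\theta.$$
Finally, apply Claim \ref{local} to the assignment sending $(c',n)$ to the member of $\mathcal A_n$ that contains $c'$. It shows that $H(f)(n)=H(f_n)(n)$ for almost all $n\in U$, which proves Claim \ref{pointwise}.

\medskip

We can now finish the proof. In $V_{\gamma+1}$ choose a finite set $Y\subset K^w_s$ such that every point of $K^w_s$ is within $\delta/8$ of $Y$. Fix $z\in Y$, and choose points $y_n\in Y_{w,n}$ converging to $z$, again in $V_{\gamma+1}$. The sequence $\psi(n)=H(c^{n,y_n})(n)$ belongs to $M$. By (4), it converges along $U^w$ to a number $\lambda_z$, namely its limit along the ultrafilter used to add $U^w$.

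Let $\beta\in E$ with $\beta>\gamma+1$, and put
$$B_z=\{n\in A_\beta\cap U^w:|g_\beta(n)-z|_s<\delta/2\}.$$
By (1), (2) and the choice of $E$, the condition $q_\beta$ allows the value $y_n$ at $(w,n)$ for almost all $n\in B_z$. Altering the function given by Claim \ref{admissible} at these places, we obtain an admissible $f\in[q_\beta]$ with $f(w,n)=y_n$ for almost all $n\in B_z$.

If $n\in A_\beta\setminus N_\beta$ and $H(f)(n)$ is defined, then the member of $\mathcal A_n$ containing $f$ is compatible with $q_\beta$, and so $|H(f)(n)-h_\beta(n)|<2\theta$. Together with Claim \ref{pointwise} this yields
$$|h_\beta(n)-\lambda_z|<6\theta\quad\text{for almost all }n\in B_z.$$

Put $\rho=\delta/4$, and let $m,n\in A_\beta\cap U^w$ be large with $|g_\beta(m)-g_\beta(n)|_s<\rho$. By (3) there is $z\in Y$ with $|g_\beta(m)-z|_s<\delta/4$. Then $m$ and $n$ both belong to $B_z$, and $|h_\beta(m)-h_\beta(n)|<12\theta=48\eta$.
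\end{proof}

\section{\texorpdfstring{\bf The structure of $(\card)^*$}{The structure of the remainders}}
\label{structure}

We now work in the final model $V[G]$. A \emph{branch} is a function $b\in V$ on the non-empty finite subsets of $\kappa$ such that $b\res\alpha\in T_\alpha$ for all $\alpha<\kappa$. It is ordinary or special according as $b\res1$ is. A branch determines the compact space
$$K^b=\{z\in[0,1]^\kappa:z\res s\in K^b_s\text{ for all finite }s\subset\kappa\},$$
whose projection to the coordinates in $s$ is $K^b_s$.

Every subset of $\w$ appears in some $V_\alpha$. So by (1) and (4), the sets $U_{b\res\alpha}$ generate, modulo finite sets, an ultrafilter $x_b$, and $x_b$ is a $P_\kappa$-point. By (5), distinct ordinary branches give distinct ultrafilters.

The space $X_b=\wstar\setminus\{x_b\}$ is the increasing union of the compact open sets $A_{b\res\beta}^*$. By (2) there is a continuous map $g^b\colon X_b\to[0,1]^\kappa$ whose $\xi$-th coordinate is induced on $A_{b\res\beta}^*$ by the function $m\mapsto g_{b\res\beta}(m)(\xi)$, for every $\beta>\xi$.

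\begin{mythm}
\label{remainder}
For every ordinary branch $b$, the Stone-\v{C}ech remainder of $X_b$ is homeomorphic to $K^b$.
\end{mythm}

\begin{proof}
We drop the index $b$ and write $A_\beta$ for $A_{b\res\beta}$. Let $s\subset\beta+1$ be finite. By (3), the projection of $g[X\setminus A_\beta^*]$ to $[0,1]^s$ is contained in $K_s$, and by Lemma \ref{full} it is dense in $K_s$. Therefore the closure of the graph of $g$ in $\wstar\times[0,1]^\kappa$ consists of the graph together with $\{x\}\times K$. This is a compactification of $X$ with remainder $K$.

It remains to show that every continuous $h\colon X\to[0,1]$ extends over this compactification. It suffices to prove that $h$ has oscillation zero at each point of $\{x\}\times K$. If this fails, there is $\varepsilon>0$ such that for all $\gamma<\kappa$, all finite $s\subset\kappa$ and all $\rho>0$ there are points
\begin{equation}
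\label{wild}
y,y'\in X\setminus A_\gamma^*\quad\text{with}\quad|g(y)-g(y')|_s<\rho\quad\text{and}\quad|h(y)-h(y')|>\varepsilon.\tag{$\ddagger$}
\end{equation}

Choose functions $h_\beta\colon\w\to D$ such that $h_\beta^*$ agrees with $h$ on $A_\beta^*$, and let $\seq{\dot h_\beta:\beta<\kappa}\in V$ be a sequence of nice names for them. Consider the limit ordinals $\alpha<\kappa$ with the following two properties: all $\dot h_\beta$ with $\beta<\alpha$ are $\PP_\alpha$-names, and for all $\gamma<\alpha$, finite $s\subset\alpha$ and $\rho>0$, points as in \eqref{wild} can be found in $\bigcup_{\beta<\alpha}A_\beta^*$. These ordinals include a club, and hence, by the ccc, a club from $V$. So one of them is an $\alpha\in S$ with
$$d_\alpha=\seq{(b\res(\beta+1),\dot h_\beta):\beta<\alpha}.$$

The coherent family $\seq{h_\beta:\beta<\alpha}$ belongs to $V_\alpha$, and $h_\alpha$ is a $0$-trivialisation of it in $V[G]$. By the definition of $\WW_\alpha$ and Lemma \ref{freeze}, the family must have an $\eta$-trivialisation in $V_\alpha'$ for every $\eta>0$.

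Apply Theorem \ref{rigid} with $w=b\res\alpha$ and $48\eta<\varepsilon$. We obtain $\gamma<\alpha$, a finite $s\subset\gamma$ and $\rho>0$ such that
$$|g(y)-g(y')|_s<\rho\ \Longrightarrow\ |h(y)-h(y')|\leq48\eta$$
for all $y,y'\in\bigcup_{\beta<\alpha}A_\beta^*\setminus A_{\gamma+1}^*$. This contradicts the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{isccc}, the model $V[G]$ satisfies MA and $\cont=\kappa$. Let $K\in V[G]$ be a non-empty compact Hausdorff space of weight at most $\kappa$. We may assume that $K\subset[0,1]^\kappa$ and that $K$ has a name $\dot K$ which every condition forces to be a non-empty closed subset of this cube.

In $V$, choose for each finite $s\subset\kappa$ a nice name for a dense sequence in the projection of $\dot K$ to $[0,1]^s$. By the ccc and the regularity of $\kappa$, there is in $V$ a strictly increasing $\pi\colon\kappa\to\kappa$ such that the names for the sets $s\subset\xi+1$ are $\PP_{\pi(\xi)}$-names. We may arrange that the range of $\pi$ omits $0$ and $\kappa$ many other ordinals.

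Form a copy of $K$ in $[0,1]^\kappa$ by moving each coordinate $\xi$ to $\pi(\xi)$ and filling each omitted coordinate with a constant $0$ or $1$. The constants are chosen in $V$, and the one at coordinate $0$ is $0$. The projection of this copy to a non-empty finite set $t$ has a dense sequence with a nice $\PP_{\max t}$-name. These names form an ordinary branch $b$ with $K^b\cong K$, and $X_b^*\cong K$ by Theorem \ref{remainder}.

Different choices of the constants give different branches, and hence different points. There are $(2^\kappa)^V$ such choices. This cardinal equals $2^\cont$ in $V[G]$, since $\PP_\kappa$ is ccc of size $\kappa$.
\end{proof}

If $V$ satisfies GCH, the bound on the weight is optimal in $V[G]$. There are $2^{\cont^+}$ non-isomorphic Boolean algebras of size $\cont^+$ \cite{Monk}, and so that many non-homeomorphic compact spaces of weight $\cont^+$, whereas $\wstar$ has only $2^\cont=\cont^+$ points.

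\section{\bf Cardinality and dimension}
\label{invariants}

A compact space of weight at most $\cont$ has at most $2^\cont$ points. To go beyond this we use the special branches. They all determine the same tower, and hence the same ultrafilter.

\begin{mythm}
\label{maximal}
In $V[G]$, the ultrafilter $x$ determined by the special branches satisfies $|(\card)^*|=2^{2^\cont}$.
\end{mythm}

\begin{proof}
Let $X=\card$, and let $\Lambda$ be the set of special branches. By filling the non-zero coordinates with constants as above, we see that $|\Lambda|=2^\cont$. Define a continuous map $\Phi\colon X\to[0,1]^\Lambda$ by $\Phi(y)(b)=g^b(y)(0)$.

Let $z\in\{0,1\}^\Lambda$. Finitely many distinct branches have distinct restrictions to all large levels, and $K^b_{\{0\}}=\{0,1\}$ for each $b\in\Lambda$. So Lemma \ref{full} shows that $z$ lies in the closure of $\Phi[X\setminus C]$ for every compact $C\subset X$. By compactness, the Stone-\v{C}ech extension of $\Phi$ maps some point of $X^*$ to $z$. Hence $|X^*|\geq2^{2^\cont}$.

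The reverse inequality holds because $X$ has a dense subset of size $\cont$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sizes}]
Under GCH in $V$, we have $2^\cont=\cont^+$ and $2^{2^\cont}=\cont^{++}$ in $V[G]$. Every remainder $(\card)^*$ is non-empty and has size at most $2^{2^\cont}$. For $1\leq\lambda\leq\cont$, apply Theorem \ref{main} to the discrete space of size $\lambda$ if $\lambda$ is finite, and to its one-point compactification otherwise. For $\lambda=\cont^+$ apply it to the Cantor cube of weight $\cont$. The case $\lambda=\cont^{++}$ is Theorem \ref{maximal}.
\end{proof}

We turn to the Parovi\v{c}enko properties of $\beta(\card)$. They are governed by the remainder, as the following ZFC observation shows.

\begin{mylem}
\label{transfer}
Let $x$ be a $P$-point, $X=\card$ and $K=X^*$. Then $\dim\beta X=\dim K$, and $X$ is an $F$-space if and only if $K$ is.
\end{mylem}

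\begin{proof}
The set $K$ is closed in $\beta X$, and every closed set disjoint from $K$ is zero-dimensional. By Dowker's theorem, a normal space has covering dimension at most $n$ if some closed subset and all closed sets disjoint from it do \cite[Section 3.1]{Eng}. This gives the first assertion.

The space $X$ is an $F$-space if and only if $\beta X$ is, and closed subspaces of compact $F$-spaces are $F$-spaces. Conversely, suppose that $K$ is an $F$-space. By \cite[14.25]{GJ} it suffices to find, for each $f\in C(\beta X)$, some $k\in C(\beta X)$ with $f=k|f|$. Choose $k$ so that this equation holds on $K$. The set where it fails is a $\sigma$-compact subset of $X$. Since $x$ is a $P$-point, this set lies in a compact open set $A^*\subset X$. As $A^*$ is an $F$-space, we can correct $k$ on $A^*$.
\end{proof}

\begin{mycor}
\label{parovicenko}
In the model of Theorem \ref{main} there are points $x$ of each of the following kinds.
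\begin{enumerate}[(a)]
\item The space $\card$ is strongly zero-dimensional but not an $F$-space.
\item The space $\card$ is an $F$-space but not strongly zero-dimensional.
\item The covering dimension of $\beta(\card)$ is any prescribed $n\leq\infty$.
\item The point $x$ is not a tie-point, and yet $\card$ is not $C^*$-embedded in $\wstar$.
\end{enumerate}
In particular, \textnormal{ZFC+MA} does not prove that $\beta(\card)$ is a Parovi\v{c}enko space.
\end{mycor}

\begin{proof}
Apply Theorem \ref{main} and Lemma \ref{transfer}. For (a) take $K=\w+1$. For (b) take $K=[0,\infty)^*$, an infinite connected $F$-space of weight $\cont$ \cite[6.10, 14.27]{GJ}. For (c) take a cube of dimension $n$. For (d) take $K=[0,1]$, and note that a splitting of $\card$ into two non-compact clopen sets would disconnect the remainder.
\end{proof}

The first zero-dimensional $F$-space that is not strongly zero-dimensional was constructed, in ZFC, by Dow and Hart \cite{DH}. Part (b) shows that, consistently, deleting one point from $\wstar$ is enough to produce such a space.

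\section{\bf Open Questions}
\label{questions}

All the points constructed here are $P$-points. If $x$ is not a $P$-point, its remainder has a distinguished point, which is the common limit of all cozero-sets of $\wstar$ that have $x$ in their boundary.

\begin{myquest}
Can every non-empty compact Hausdorff space occur as $(\card)^*$ for a point $x$ that is not a $P$-point?
\end{myquest}

Our model makes the remainders as varied as possible. At the other extreme, Theorem \ref{small} and \cite{PS} give models in which they are all homeomorphic.

\begin{myquest}
For which spaces $K$ is it consistent that $(\card)^*\cong K$ for every $x\in\wstar$? Can $K$ have exactly two points?
\end{myquest}

Finally, the counting argument at the end of Section \ref{structure} breaks down when $2^{\cont^+}=2^\cont$.

\begin{myquest}
Is it consistent that every non-empty compact Hausdorff space of weight at most $\cont^+$ is homeomorphic to some $(\card)^*$?
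\end{myquest}

\begin{thebibliography}{99}

\bibitem{Baum} J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 913--959.

\bibitem{vDKvM} E.~K. van Douwen, K. Kunen and J. van Mill, \emph{There can be $C^*$-embedded dense proper subspaces in $\beta\omega-\omega$}, Proc. Amer. Math. Soc. 105 (1989), 462--470.

\bibitem{Dow85} A. Dow, \emph{Saturated Boolean algebras and their Stone spaces}, Topology Appl. 21 (1985), 193--207.

\bibitem{Dow97} A. Dow, \emph{Extending real-valued functions in $\beta\kappa$}, Fund. Math. 152 (1997), 21--41.

\bibitem{DH} A. Dow and K.~P. Hart, \emph{A zero-dimensional $F$-space that is not strongly zero-dimensional}, arXiv:2108.12903.

\bibitem{DS1} A. Dow and S. Shelah, \emph{Tie-points and fixed-points in $\mathbb N^*$}, Topology Appl. 155 (2008), 1661--1671; arXiv:0711.3037.

\bibitem{DS2} A. Dow and S. Shelah, \emph{More on tie-points and homeomorphism in $\mathbb N^*$}, Fund. Math. 203 (2009), 191--210; arXiv:0711.3038.

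\bibitem{DS3} A. Dow and S. Shelah, \emph{Asymmetric tie-points and almost clopen subsets of $\mathbb N^*$}, arXiv:1801.02523.

\bibitem{Eng} R. Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{FG} N.~J. Fine and L. Gillman, \emph{Extension of continuous functions in $\beta N$}, Bull. Amer. Math. Soc. 66 (1960), 376--381.

\bibitem{GJ} L. Gillman and M. Jerison, \emph{Rings of Continuous Functions}, Van Nostrand, 1960.

\bibitem{HvM} K.~P. Hart and J. van Mill, \emph{Problems on $\beta\mathbb N$}, Topology Appl. 364 (2025), 109092.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Monk} J.~D. Monk, \emph{The number of Boolean algebras}, in: Handbook of Boolean Algebras, Vol.~2, North-Holland, 1989.

\bibitem{PS} M.~F. Pitz and R. Suabedissen, \emph{The Stone-\v{C}ech compactifications of $\omega^*\setminus\{x\}$ and $S_\kappa\setminus\{x\}$}, arXiv:1310.0678.

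\bibitem{Shelah} S. Shelah, \emph{Proper Forcing}, Lecture Notes in Mathematics 940, Springer, 1982.

\bibitem{Vel} B. Veli\v{c}kovi\'c, \emph{OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. 49 (1993), 1--13.

\end{thebibliography}

\end{document}
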